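\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Cor}{Corollary}

\title[Lifshitz tails for irrational flux]{The Lifshitz exponent of alloy type
models vanishes for almost every weak magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lifshitz tails of the 2D Landau Hamiltonian with a random
alloy-type potential at the band edges that are not Landau levels. Earlier
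results at these edges require the flux to be rational. For irrational flux,
weak field, weak coupling and a single site potential with the symmetry of the
square, we bound the tail from above and from below in terms of the continued
fraction of the flux. For almost every field, the Lifshitz exponent exists and
equals zero. For badly approximable flux, the tail is a stretched exponential.
The same holds for the discrete magnetic Anderson model, with no restriction on
the size of the field or of the coupling.
\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}

Let $b>0$ and $A=\frac b2(-x_2,x_1)$. The Landau Hamiltonian
\[
H_0=(-i\nabla-A)^2-b
\]
acts on $L^2(\R^2)$, and its spectrum is the set of Landau levels $2b\nu$,
$\nu\in\N=\{0,1,\dots\}$. For $\lambda>0$, we consider
\[
H_\omega=H_0+\lambda\sum_{\gamma\in\Z^2}\omega_\gamma u_\gamma,
\qquad u_\gamma=u(\cdot-\gamma),
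\]
under the following assumptions.
\begin{itemize}
\item ${\bf H}_1$: One has $0\le u(x)\le Ce^{-|x|^2/C}$, the function $u$ is
invariant under the eight symmetries of the square, and
$\int u(x)\cos(2\pi x_1)\,dx\ne0$.
\item ${\bf H}_2$: The $\omega_\gamma$ are i.i.d.\ and bounded. The endpoints
$\omega_-<\omega_+$ of their support satisfy
$\pro(|\omega_0-\omega_\pm|\le t)\ge t^\kappa$ for some $\kappa>0$ and all small
$t>0$.
\end{itemize}
Gaussian single site potentials, and uniform or Bernoulli variables, are
allowed. Write $\cT(Y)=\E\tr(\car_{[0,1)^2}Y\car_{[0,1)^2})$ for the trace per
unit area. The integrated density of states $\mathcal N$ is given by
$\int\varphi\,d\mathcal N=\cT(\varphi(H_\omega))$. Set
\[
W=\sum_{\gamma\in\Z^2}u_\gamma,\qquad H_\pm=H_0+\lambda\omega_\pm W,
\]
and suppose throughout that $\lambda|\omega_\pm|\,\|W\|_\infty\le b/8$. Fix
$\nu\in\N$. The part of the almost sure spectrum of $H_\omega$ lying in
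$I_\nu=[2b\nu-b,2b\nu+b]$ has the endpoints (see \cite{KR})
\[
E_-=\min(\sigma(H_-)\cap I_\nu),\qquad E_+=\max(\sigma(H_+)\cap I_\nu).
\]
Choose one of them, and let $\Delta(\eps)$ be the $d\mathcal N$-measure of
$[E_\pm-\eps,E_\pm+\eps]$. The \emph{Lifshitz exponent} at this edge is
\[
\lim_{\eps\downarrow0}\frac{\log|\log\Delta(\eps)|}{|\log\eps|},
\]
when the limit exists. In the plane and without magnetic field, it equals $1$ at
the bottom of the spectrum and at non-degenerate gap edges \cite{K99}.

If $\omega_\pm=0$, the edge is the Landau level itself. For distributions with
a power law at $0$, Klopp and Raikov \cite{KR} and Klopp \cite{K10} showed that
$\log|\log\Delta(\eps)|\sim2\log|\log\eps|$ there; for Poisson potentials, see
\cite{Er}. This slow decay comes from the flatness of the Landau level.

If $\omega_\pm\ne0$, the level is broadened by the periodic potential. Kirsch
and Metzger \cite{KM} expected the usual Lifshitz behavior to return in that
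case. For rational flux $b/2\pi$, Floquet theory is available, and \cite{KR}
gives a result analogous to the non-magnetic one of Klopp and Wolff \cite{KW}.
We know of no result for irrational flux.

We show that the usual behavior fails for almost every $b$, and that the tail is
governed by the arithmetic of
\[
\alpha=2\pi/b .
\]
For irrational $\alpha$, let $a_1,a_2,\dots$ be its partial quotients and
$q_0=1,q_1,q_2,\dots$ the denominators of its convergents. Put
\[
s_k=a_1+\dots+a_k .
\]

\begin{Th}\label{thm:main}
Assume ${\bf H}_1$ and ${\bf H}_2$. Fix $\nu\in\N$ and a sign for which
$\omega_\pm\ne0$. There exists $b_0>0$, and for each $b_1\in(0,b_0)$ there
exists $\lambda_0>0$, with the following property. Let $b\in[b_1,b_0]$ and
$\lambda\in(0,\lambda_0]$, and let $\alpha$ be irrational. Then there are
$c,C>0$ such that, for all small $\eps>0$ and all $k,l\ge1$,
\begin{align}
\Delta(\eps)&\le \eps^{-C}e^{-cq_k}
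&&\text{if } s_k\le c|\log\eps|,\label{eq:up}\\
\Delta(\eps)&\ge \exp\big(-Cq_l^2\log^3(q_l/\eps)\big)
&&\text{if } s_k\ge C|\log\eps|\text{ and }q_l\ge Cq_k.\label{eq:low}
\end{align}
\end{Th}

\begin{Cor}\label{cor}
In the setting of Theorem~\ref{thm:main}, the following holds.
\begin{enumerate}
\item For almost every $b\in[b_1,b_0]$, the Lifshitz exponent exists and is
equal to $0$. More precisely, for every $\sigma>0$ and all small $\eps$,
\[
\frac{|\log\eps|}{(\log|\log\eps|)^{1+\sigma}}\le\log|\log\Delta(\eps)|
\le\frac{C\,|\log\eps|}{\log|\log\eps|}.
\]
\item If $s_k=O(k)$, in particular if $\alpha$ is badly approximable, then
$\exp(-\eps^{-C})\le\Delta(\eps)\le\exp(-\eps^{-c})$ for all small $\eps$.
\end{enumerate}
\end{Cor}

Thus, for a typical field, the tail is much thinner than at a Landau level and
much thicker than any stretched exponential. The smallness of $b$ and $\lambda$
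is used to bring the band close to Harper's operator. On the lattice it is not
needed. Let $K_\alpha$ be the adjacency operator of $\Z^2$ with flux
$2\pi\alpha$ through each plaquette. Its density of states is that of the
critical almost Mathieu operator. Let $n_\alpha(\eps)$ be the mass that this
measure gives to $[\|K_\alpha\|-\eps,\|K_\alpha\|]$.

\begin{Th}\label{thm:lattice}
\begin{enumerate}
\item Assume ${\bf H}_2$. For every $\lambda>0$ and every irrational $\alpha$,
the bounds \eqref{eq:up} and \eqref{eq:low} hold at both ends of the spectrum of
$K_\alpha+\lambda\omega$ on $\ell^2(\Z^2)$. Hence so does Corollary~\ref{cor},
with ``almost every $\alpha$'' in its first part.
\item For almost every $\alpha$, one has $n_\alpha(\eps)=\eps^{o(1)}$, so the
integrated density of states of the critical almost Mathieu operator is not
H\"older continuous of any order. If $s_k=O(k)$, then $n_\alpha(\eps)\le\eps^c$
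for small $\eps$.
\end{enumerate}
\end{Th}

We do not determine whether the exponent exists when $s_k=O(k)$. In the
continuum, strong fields, strong coupling and non-symmetric $u$ remain open.

The tail is controlled by the size of the smallest region which carries a state
of $H_\pm$ with energy within $\eps$ of the edge. Going from size $q_{k-1}$ to
size $q_k$ multiplies the length by about $a_k$. We prove that, up to constants
in the exponent, it divides the energy by $e^{a_k}$. For typical $\alpha$, the
partial quotients have infinite mean and their logarithms have finite mean. The
energy therefore decreases faster than any power of the length.

Such a hierarchy in the spectrum of Harper's operator was described by Wilkinson
\cite{Wi}. Helffer and Sj\"ostrand \cite{HS} established it when all the $a_k$
are large, which is a null set of frequencies. Poor regularity of the density of
states for well approximated frequencies is studied in \cite{ALSZ}. Our argument
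applies only at the edge, but it covers every irrational $\alpha$ and is not
semiclassical. It has two main steps. Positivity of the ground state and Aubry
duality give a Hardy inequality, hence a tunneling barrier at each scale
(Lemma~\ref{le:grow}). A convexity inequality for sup norms of determinants
gives the converse bound (Lemma~\ref{le:conv}); it is a relative of the
avalanche principle of Goldstein and Schlag \cite{GS}. We measure energy scales
by the Hilbert--Schmidt norm of a Volterra kernel, as in \cite{KKL}. The proof
of \eqref{eq:up} follows the large deviation strategy of \cite{K99}, with a
matrix concentration inequality in place of Floquet theory.

\section{Reduction to the periodic operator}\label{sec:red}

Let $\mathcal A$ be the $C^*$-algebra generated by unitaries $S_m$, $m\in\Z^2$,
with
\begin{equation}\label{eq:weyl}
S_mS_n=e^{i\pi\alpha(m_1n_2-m_2n_1)}S_{m+n}.
\end{equation}
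As $\alpha$ is irrational, every representation of $\mathcal A$ is faithful, and
$\mathcal A$ has a unique tracial state $\tau$ (see \cite{Da}). The Fourier
coefficients of $x\in\mathcal A$ are $x_m=\tau(xS_m^*)$. Let $\delta>0$ be a
small absolute constant, fixed in section~\ref{sec:proof}. We call
$h\in\mathcal A$ \emph{admissible} if its coefficients are real and invariant
under the symmetries of the square, if $|h_0|\le6$, and if
\[
\sum_{m\ne0}\big|h_m+\car_{|m|=1}\big|\,e^{4(|m_1|+|m_2|)}\le\delta .
\]
Such an element is self-adjoint. Theorem~\ref{thm:main} is a consequence of the
following deterministic result, which is proved in section~\ref{sec:proof}.

\begin{Th}\label{thm:det}
There are absolute constants $c,C>0$ such that, for $\alpha$ irrational, $h$
admissible, $\eta\in(0,1/2]$ and $k,l\ge1$, the following holds.
\begin{enumerate}
\item[(a)] If $h\ge\eta$, $s_k\ge C|\log\eta|$ and $q_l\ge Cq_k$, then
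\[
|(h^{-1})_m|\le C\eta^{-1}e^{-c|m|/q_l}\quad\text{for all }m\in\Z^2 .
\]
\item[(b)] If $\min\sigma(h)=0$ and $s_k\le c|\log\eta|$, then
$\eta\,\tau\big((h+\eta)^{-1}\big)\le C/q_k$.
\end{enumerate}
\end{Th}

In the rest of this section, constants may depend on the model. We treat the
edge $E_+$; for $E_-$, one changes the sign of all the Hamiltonians.

\subsection{The effective Hamiltonian}
Let $\Pi$ be the projection on the Landau level $2b\nu$. With
$(\pi_1,\pi_2)=-i\nabla-A$, the guiding center is
$X=(x_1+\pi_2/b,\,x_2-\pi_1/b)$. The operators $S_m=e^{2\pi im\cdot X}$ commute
with $H_0$ and satisfy \eqref{eq:weyl}. We use them to represent $\mathcal A$ on
$\Ran\Pi$. For $\mu\ge0$, define the submultiplicative norm
\[
\|Y\|_{[\mu]}=\sup_{a\in\R^2,\,|a|\le\mu}\|e^{a\cdot x}Ye^{-a\cdot x}\|.
\]

Let $F=\Pi F\Pi$ commute with the magnetic translations by $\Z^2$. The magnetic
translations $T_t$, $t\in\R^2$, act irreducibly on $\Ran\Pi$, and conjugation by
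$T_t$ preserves $\|\cdot\|_{[\mu]}$. By Schur's lemma, the Fourier coefficients
of the periodic map $t\mapsto T_tFT_t^*$ have the form $F_mS_m\Pi$ with
$F_m\in\mathbb C$. Since $S_m$ is itself a magnetic translation by a vector of
length $\alpha|m|$, and $\|e^{a\cdot x}\Pi e^{-a\cdot x}\|\ge1$, we get
\begin{equation}\label{eq:norms}
\sup_m e^{\alpha\mu|m|}|F_m|\le\|F\|_{[\mu]}
\le\|\Pi\|_{[\mu]}\sum_m e^{\alpha\mu|m|}|F_m| .
\end{equation}

\begin{Le}\label{le:fesh}
If $b_0$ and $\lambda_0$ are small enough, then $E_+\notin\sigma(H_0)$.
Moreover, after replacing $S_m$ by $(-1)^{m_1+m_2}S_m$ if necessary, there are
$\zeta>0$ and admissible elements $h(\eta)$, defined for small $\eta\ge0$, such
that
\[
\min\sigma(h(0))=0,\qquad h(\eta)\ge h(0)+\zeta\eta,
\]
and such that, for $\eta>0$, the resolvent $G_\eta=(E_++\eta-H_+)^{-1}$
satisfies
\[
\Pi G_\eta\Pi=\zeta h(\eta)^{-1},\qquad
\|G_\eta\|_{[\mu]}\le C\big(1+\|h(\eta)^{-1}\Pi\|_{[\mu]}\big)
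\quad(0\le\mu\le2).
\]
\end{Le}

\begin{proof}
Write $g=\lambda\omega_+$ and take $b_0\le1$. For $E\in I_\nu$, let
$R_0=(1-\Pi)(E-H_0)^{-1}$. The operators $e^{a\cdot x}H_0e^{-a\cdot x}$ are
complex phase space translates of the harmonic oscillator
$\pi_1^2+\pi_2^2-b$. They form an analytic family with constant spectrum. Hence
$\|\Pi\|_{[2]}$ and $\|R_0\|_{[2]}$ are bounded, uniformly in $b\in[b_1,b_0]$
and $E\in I_\nu$. For small $\lambda$, the same is true of
\[
R=\sum_{j\ge0}(gR_0W)^jR_0\quad\text{and}\quad\Psi=(1+gRW)\Pi .
\]
Put $F(E)=g\Pi W\Pi+g^2\Pi WRW\Pi$. By the Feshbach formula, $E-H_+$ is
invertible if and only if $E-2b\nu-F(E)$ is invertible on $\Ran\Pi$, and then
\begin{equation}\label{eq:fesh}
(E-H_+)^{-1}=R+\Psi\big(E-2b\nu-F(E)\big)^{-1}\Psi^* .
\end{equation}

The Fourier coefficients of $\Pi W\Pi$ are
\[
w_m=L_\nu(\pi\alpha|m|^2)\,e^{-\pi\alpha|m|^2/2}\int u(x)e^{-2\pi im\cdot x}dx,
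\]
where $L_\nu$ is the Laguerre polynomial. Let $w=w_{(1,0)}$. By ${\bf H}_1$, for
$b_0$ small one has $w\ne0$, $\Pi W\Pi\ge\frac12w_0\Pi$ and
\[
\sum_{|m|>1}|w_m|e^{4(|m_1|+|m_2|)}\le\delta|w|/2 .
\]
By \eqref{eq:norms}, the coefficients of the second term of $F(E)$ are
$O(\lambda^2e^{-4\pi|m|})$. In particular $F(2b\nu)$ is invertible for small
$\lambda$, so $E_+\ne2b\nu$.

The operator $F(E)$ is self-adjoint. It commutes with the rotation by $\pi/2$
and with the antiunitary map $\psi\mapsto\overline{\psi(x_1,-x_2)}$. Its
coefficients are therefore real and invariant under the symmetries of the
square. Set
\[
\zeta=|gw|^{-1},\qquad h(\eta)=\zeta\big(E_++\eta-2b\nu-F(E_++\eta)\big).
\]
The operator $E-2b\nu-F(E)$ is positive definite at the upper end of $I_\nu$,
invertible for $E\in I_\nu$ with $E>E_+$, and not invertible at $E_+$. So
$\min\sigma(h(0))=0$. Since $\partial_ER=-R^2$, we have $F'\le0$, which gives
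$h(\eta)\ge h(0)+\zeta\eta$. For small $\lambda$, and with the right choice of
signs, the coefficients $h(\eta)_m$ with $m\ne0$ satisfy the admissibility
condition. Then $\min\sigma(h(0))=0$ forces $0\le h(0)_0\le4+\delta$, so
$h(\eta)$ is admissible for small $\eta$. The last two claims follow from
\eqref{eq:fesh}.
\end{proof}

From now on, write
\[
H_\omega=H_+-\tilde V,\qquad
\tilde V=\lambda\sum_\gamma(\omega_+-\omega_\gamma)u_\gamma,\qquad
0\le\tilde V\le b/4,
\]
and let $Q$ be the spectral projection of $H_\omega$ for
$[E_+-\eps,E_++\eps]$, so that $\Delta(\eps)=\cT(Q)$.

\subsection{Proof of the lower bound \eqref{eq:low}}
Let $\eta$ be small, $s_k\ge C|\log\eta|$ and $q_l\ge Cq_k$. By
Theorem~\ref{thm:det}(a), Lemma~\ref{le:fesh} and \eqref{eq:norms},
\[
\|G_\eta\|_{[\mu]}\le Cq_l^2/\eta\quad\text{for }\mu=c/q_l .
\]
Let $L=\lceil Cq_l\log(q_l/\eta)\rceil$, and let $\chi_j$ be the indicator of
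$Lj+[0,L)^2$, $j\in\Z^2$. If the constant in $L$ is large, then for every $j'$,
\begin{equation}\label{eq:tail}
\sum_{j:\,|j-j'|_\infty\ge2}\|\chi_jG_\eta\chi_{j'}\|\le\eta .
\end{equation}
The Schur test and periodicity give
$\eta^{-1}\le\|G_\eta\|\le9\|G_\eta\chi_0\|+\eta$. So there is a unit vector
$f=\chi_0f$ for which $\phi=G_\eta f$ has norm at least $1/(11\eta)$. Then
\[
\|(H_+-E_+)\phi\|=\|\eta\phi-f\|\le12\eta\|\phi\| .
\]
Let $\chi=\sum_{|j|_\infty\le1}\chi_j$. By \eqref{eq:tail},
$\|(1-\chi)\phi\|\le\eta\|\phi\|$.

Consider the event that $\omega_\gamma\ge\omega_+-\eta$ for all
$|\gamma|\le10L$. By ${\bf H}_2$, its probability is at least $\eta^{CL^2}$. On
this event $\chi\tilde V\le C\eta$, by ${\bf H}_1$, and so
$\|(H_\omega-E_+)\phi\|\le C_1\eta\|\phi\|$. Choose $\eta=\eps/(2C_1)$. Then
$\|Q\phi\|^2\ge\frac34\|\phi\|^2$, hence $\tr(\chi Q\chi)\ge1/4$. Taking
expectations, we find $9L^2\Delta(\eps)\ge\frac14\eta^{CL^2}$. This is
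\eqref{eq:low}.\qed

\subsection{Proof of the upper bound \eqref{eq:up}}
Let $\eta$ be small and $s_k\le c|\log\eta|$. Let $P$ be the spectral projection
of $H_+$ for $[E_+-\eta,E_+]$.

\emph{Step 1: $\cT(P)\le C/q_k$.} For a unit vector $\psi\in\Ran P$, we have
$\|(H_0-E_+)\psi\|\le b/8+\eta$, so $\|(1-\Pi)\psi\|\le1/2$. Hence
$\cT(P)\le\frac43\cT(P\Pi P)=\frac43\cT(\Pi P\Pi)$. The spectrum of $H_+$ above
$E_++\eta$ is at distance at least $b$ from it, so $G_\eta\ge P/(2\eta)-1/b$. On
$\mathcal A$, the trace $\cT$ is a multiple of $\tau$. By Lemma~\ref{le:fesh}
and Theorem~\ref{thm:det}(b),
\[
\cT(P)\le C\eta\,\tau\big((h(0)+\zeta\eta)^{-1}\big)+C\eta\le C/q_k .
\]
Here we also used $q_k\le e^{s_k}\le1/\eta$.

\emph{Step 2: a large deviation estimate.} Let $L$ be a large integer and
$c_1,c_2>0$ small constants. Set $Y_\gamma=Pu_\gamma P$ and
\[
Z=\sum_{|\gamma|\le2L}(\omega_\gamma-\E\omega_0)Y_\gamma .
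\]
By Step 1, $\|Y_\gamma\|\le\tr Y_\gamma\le C/q_k$. Also
$\sum Y_\gamma\le\|W\|_\infty$, so $\sum Y_\gamma^2\le C/q_k$. Symmetrization
and the noncommutative Khintchine inequality \cite{LP,Bu} give, for integers
$p\ge1$,
\[
\E\tr Z^{2p}\le(Cp)^p\tr\Big(\sum_{|\gamma|\le2L}Y_\gamma^2\Big)^p
\le CL^2(Cp/q_k)^p .
\]
Taking $p$ to be a small multiple of $q_k$, we obtain
\begin{equation}\label{eq:ld}
\pro(\|Z\|>c_2)\le CL^2e^{-cq_k}.
\end{equation}

\emph{Step 3.} We claim that, if $\|Z\|\le c_2$, then
\begin{equation}\label{eq:good}
\|(H_\omega-E_+)\psi\|\ge c_1\eta\|\psi\|
\end{equation}
for all $\psi$ in the domain of $H_0$ supported in $\{|x|\le L\}$. Suppose that
\eqref{eq:good} fails for a unit vector $\psi$. Let
$\psi_-=\car_{(-\infty,E_+]}(H_+)\psi$ and $\psi_+=\psi-\psi_-$. Since
$\tilde V\le b/4$, and $H_+-E_+\ge b$ on the spectral subspace of $\psi_+$,
\begin{align*}
c_1\eta&\ge\Re\langle\psi_--\psi_+,(E_+-H_\omega)\psi\rangle\\
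&=\langle\psi,|E_+-H_+|\psi\rangle+\langle\psi_-,\tilde V\psi_-\rangle
-\langle\psi_+,\tilde V\psi_+\rangle\\
&\ge\tfrac12\langle\psi,|E_+-H_+|\psi\rangle
+\langle\psi_-,\tilde V\psi_-\rangle .
\end{align*}
It follows that
\begin{equation}\label{eq:small}
\|\psi-P\psi\|^2\le2c_1,\qquad\langle P\psi,\tilde VP\psi\rangle\le Cc_1 .
\end{equation}
On the other hand, $E_+\notin\sigma(H_0)$ and $H_+-H_0=\lambda\omega_+W$, so
$\|WP\psi\|\ge c\|P\psi\|$. Hence $\langle P\psi,WP\psi\rangle\ge2c_3$, with
$c_3>0$ independent of $c_1\le1/4$. By the support condition on $\psi$ and the
first bound in \eqref{eq:small}, the sites $|\gamma|>2L$ contribute at most
$c_3$ to this quantity when $c_1$ is small and $L$ is large. Thus
\[
\langle P\psi,\tilde VP\psi\rangle\ge
\lambda\big((\omega_+-\E\omega_0)c_3-c_2\big).
\]
For $c_1$ and $c_2$ small, this contradicts \eqref{eq:small}.

\emph{Step 4.} Choose $\eta=4\eps/c_1$ and $L=\lceil C/\eps\rceil$. Let
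$\varphi_j=\varphi(x/L-j)$, $j\in\Z^2$, where $\varphi$ is smooth, supported in
the unit disk, and $\sum\varphi_j^2=1$. Call $j$ \emph{bad} if \eqref{eq:good}
fails for some function supported in $\{|x-Lj|\le L\}$. For $\psi\in\Ran Q$,
\[
\sum_j\|(H_\omega-E_+)\varphi_j\psi\|^2\le(2\eps^2+CL^{-2})\|\psi\|^2
\le4\eps^2\|\psi\|^2 .
\]
So the indices which are not bad carry at most a quarter of $\|\psi\|^2$. With
$\Phi=\sum_{j\text{ bad}}\varphi_j^2$, this gives $Q\le2Q\Phi Q$. The operator
$\Phi$ is covariant under $L\Z^2$, and the trace of $Q$ over a unit square is
bounded uniformly in $\omega$. By cyclicity of the trace per unit area,
\[
\Delta(\eps)\le2\cT(\Phi^{1/2}Q\Phi^{1/2})\le C\,\pro(0\text{ is bad}).
\]
By Step 3 and \eqref{eq:ld}, this proves \eqref{eq:up} and completes the proof
of Theorem~\ref{thm:main}.\qed

\subsection{Proofs of Corollary~\ref{cor} and Theorem~\ref{thm:lattice}}
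One always has $q_{k+2}\ge2q_k$ and $q_k\le e^{s_k}$. In particular, the
condition $q_l\ge Cq_k$ holds with $l-k$ bounded.

For almost every $\alpha$, one has $\log q_k\asymp k$ and
$a_k\le k(\log k)^{1+\sigma/4}$ for large $k$ \cite{Kh}, while
$s_k-\max_{j\le k}a_j\sim k\log k/\log2$ \cite{DV}. Hence, for large $k$,
\[
k\log k\le s_k\le k(\log k)^{1+\sigma/2}.
\]
Put $t=|\log\eps|$. Apply \eqref{eq:low} with $k\approx Ct/\log t$, and
\eqref{eq:up} with $k\approx t/(\log t)^{1+3\sigma/4}$. This gives the first
part of Corollary~\ref{cor}. For the second part, take $k\approx Ct$ in
\eqref{eq:low} and $k\approx ct$ in \eqref{eq:up}.

On the lattice, $K_\alpha=\sum_{|m|=1}S_m$, where $S_m$ is a shift by $m$ times
a phase. So $h(\eta)=\|K_\alpha\|+\eta-K_\alpha$ is admissible and
$G_\eta=h(\eta)^{-1}$. The proofs of \eqref{eq:low} and \eqref{eq:up} apply with
$\Pi=W=1$ and $u_\gamma=\car_{\{\gamma\}}$. Since $\psi_+=0$ in Step 3, no bound
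on $\lambda$ is needed. The lower edge is handled by the unitary equivalence of
$K_\alpha$ and $-K_\alpha$.

It remains to prove the second part of Theorem~\ref{thm:lattice}. For
$s_k=O(k)$, it is immediate from Theorem~\ref{thm:det}(b). For almost every
$\alpha$, Theorem~\ref{thm:det}(a) applies with $q_l=\eta^{-o(1)}$. Let
$x=h(\eta)^{-1}$ and $L=Cq_l\log(q_l/\eta)$. Then
\[
\eta^{-1}=\|x\|\le\sum_m|x_m|\le CL\,\tau(x^2)^{1/2}+1,\qquad
\tau(x^2)\le\eta^{-2}n_\alpha(\sqrt\eta)+\eta^{-1}.
\]
So $n_\alpha(\sqrt\eta)\ge cL^{-2}-\eta=\eta^{o(1)}$.\qed

\section{The proof of Theorem~\ref{thm:det}}\label{sec:proof}

In this section all constants are absolute, and $\|t\|$ denotes the distance
from $t\in\R$ to $\Z$. For $\theta\in\R$, we represent $\mathcal A$ on
$\ell^2(\Z)$ by
\[
(S_m\phi)_n=e^{2\pi im_2(\theta+(n+m_1/2)\alpha)}\phi_{n+m_1}.
\]
Then $U=S_{(1,0)}$ is the shift, and $V=S_{(0,1)}$ is the multiplication by
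$e^{2\pi i(\theta+n\alpha)}$. The \emph{duality} $S_m\mapsto S_{(-m_2,m_1)}$ is
an automorphism of $\mathcal A$. It maps $U$ to $V$ and fixes every admissible
element.

\subsection{Reduction to a Jacobi matrix}
The norm $\|x\|_*=\sum|x_m|e^{4|m_1|+|m_2|}$ is submultiplicative and invariant
under taking adjoints.

\begin{Le}\label{le:jac}
If $\delta$ is small, then for each admissible $h$ there is $B\in\mathcal A$,
depending continuously on $h$, such that $\|B-1\|_*\le\delta$ and $J=B^*hB$ is a
Jacobi matrix:
\[
(J\phi)_n=-t_n\phi_{n+1}-t_{n-1}\phi_{n-1}+v_n\phi_n,\qquad
t_n=t(\theta+n\alpha),\quad v_n=v(\theta+n\alpha).
\]
The functions $t$ and $v$ are $1$-periodic and real on $\R$. They are
holomorphic in the strip $|\Im\theta|<1/2\pi$, where $|t-1|\le1/2$ and
$|v|\le C$.
\end{Le}

\begin{proof}
Write $h=h^0+w$ with $h^0=h_0-U-U^*-V-V^*$ and $\|w\|_*\le\delta$. Let
$\mathsf P$ keep the Fourier modes with $m_1\ge2$. We look for $B=1+y$, where
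$y$ has only modes with $m_1\ge1$, such that $\mathsf P(B^*hB)=0$. Since
$\mathsf P(h^0+y^*h^0)=0$ and $\mathsf P(Uy)=Uy$, this equation reads
\[
y=U^*\mathsf P\big[(h_0-V-V^*-U^*)y+y^*h^0y+(1+y)^*w(1+y)\big].
\]
One has $\|U^*\mathsf Px\|_*\le e^{-4}\|x\|_*$. So the first term on the right
is a linear map of $y$ of norm at most $e^{-4}(7+2e)<1/4$. For small $\delta$,
the right hand side is a contraction of the ball $\|y\|_*\le\delta$. It
preserves the property of having a real matrix for all real $\theta$, because
$h$ has this property. For the fixed point, $J$ is self-adjoint, tridiagonal and
real, and $\|J-h^0\|_*\le C\delta$.
\end{proof}

We now fix $\delta\le1/24$ so that Lemma~\ref{le:jac} holds, and we assume that
$h\ge0$. Then $J\ge0$.

Let $j\mapsto D_{ij}$ be the solution of $J\phi=0$ with $D_{ii}=0$ and
$D_{i,i+1}=1/t_i$. If $\psi,\tilde\psi$ are two solutions with
$t_n(\psi_n\tilde\psi_{n+1}-\tilde\psi_n\psi_{n+1})=1$, then
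$D_{ij}=\psi_i\tilde\psi_j-\tilde\psi_i\psi_j$. So the matrix $(D_{ij})$ has
rank two, and
\begin{equation}\label{eq:pl}
D_{ik}D_{jl}=D_{ij}D_{kl}+D_{il}D_{jk}.
\end{equation}
We have $D_{ij}(\theta)=D_{j-i}(\theta+i\alpha)$, where $D_n=D_{0n}$ is
holomorphic and bounded by $e^{Cn}$ in the strip.

Since $J\ge0$, the equation $J\psi=0$ has a positive solution. The equation
itself gives $\psi_{n\pm1}\le C\psi_n$. For $i<j$,
\begin{equation}\label{eq:D}
D_{ij}=\psi_i\psi_j\sum_{n=i}^{j-1}\frac1{t_n\psi_n\psi_{n+1}}
\ge c\max\Big(\frac{\psi_i}{\psi_j},\frac{\psi_j}{\psi_i}\Big)\ge c .
\end{equation}
For a finite interval $I\subset\Z$, define
\[
T(I)=\sum_{i,j\in I,\ i<j}D_{ij}^2,\qquad
T_N(\theta)=T(\{0,\dots,N-1\}),\qquad
\sT(N)=\max_{\theta\in\R}T_N(\theta)^{1/2}.
\]
The function $\sT$ is non-decreasing. By \eqref{eq:D}, $\sT(N)\ge cN$ for
$N\ge2$.

\begin{Le}\label{le:cartan}
Let $f$ be $D_N$ with $N\ge1$, or $T_N$ with $N\ge2$. Let $\theta_*$ be a point
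where $f$ attains its maximum on $\R$.
\begin{enumerate}
\item If $|\theta-\theta_*|\le c/N$, then $f(\theta)\ge f(\theta_*)/2$.
\item For $0<\ell\le1$, one has $f\ge e^{-C(1+N\ell)}f(\theta_*)$ on
$[\theta_*-\ell,\theta_*+\ell]$, outside a set of measure at most $\ell/100$.
\end{enumerate}
\end{Le}

\begin{proof}
We have $f(\theta_*)\ge c$, and $|f|\le e^{CN}$ in the strip. The three lines
theorem gives $|f(\theta+iy)|\le f(\theta_*)e^{CN|y|}$. The first claim follows
from Cauchy's estimate. The function $z\mapsto f(\theta_*+\ell z)/f(\theta_*)$
equals $1$ at $0$ and is bounded by $e^{CN\ell}$ for $|\Im z|<1/2\pi$. The
second claim is Cartan's estimate for this function (see
\cite[Lecture 11]{Le}).
\end{proof}

The next lemma relates $T(I)$ to the decay of the Green function across $I$.

\begin{Le}\label{le:win}
Let $\cB$ be a finite interval of $\Z$, or $\Z$ itself. Suppose that the
restriction $J_\cB$ of $J$ to $\ell^2(\cB)$ satisfies $J_\cB\ge\mu>0$. There are
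numbers $g_i\in(0,1/\mu]$ and an increasing sequence $(\sigma_i)$ such that, for
$i,j\in\cB$,
\[
J_\cB^{-1}(i,j)=\sqrt{g_ig_j}\,e^{-|\sigma_j-\sigma_i|},\qquad
D_{ij}=2\sqrt{g_ig_j}\,\sinh(\sigma_j-\sigma_i).
\]
For every interval $I=[i_1,i_2]\subset\cB$, one has
\begin{gather}
\sigma_{i_2}-\sigma_{i_1}\ge c\min\big(1,\mu T(I)^{1/2}\big),\label{eq:w1}\\
\mu T(I)\le\sum_{i\in I}g_ie^{2(\sigma_{i_2}-\sigma_i)},\qquad
\mu T(I)\le\sum_{j\in I}g_je^{2(\sigma_j-\sigma_{i_1})}.\label{eq:w2}
\end{gather}
\end{Le}

\begin{proof}
For $i\le j$, write $J_\cB^{-1}(i,j)=\psi^-_i\psi^+_j$. Here $\psi^-$ and
$\psi^+$ are the positive solutions that satisfy the boundary condition on the
left and on the right of $\cB$. Then
$D_{ij}=\psi_i^+\psi_j^--\psi_i^-\psi_j^+$. The two formulas hold with
$g_i=\psi^-_i\psi^+_i$ and $e^{2\sigma_i}=\psi^-_i/\psi^+_i$.

The diagonal entries of the inequality $J_\cB^{-2}\le\mu^{-1}J_\cB^{-1}$ give
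\begin{equation}\label{eq:ward}
\sum_{j\in\cB}g_je^{-2|\sigma_j-\sigma_i|}\le1/\mu\qquad(i\in\cB).
\end{equation}
If $s=\sigma_{i_2}-\sigma_{i_1}\le1$, then $\sum_Ig_j\le e^2/\mu$, so
$T(I)\le Cs^2/\mu^2$. This proves \eqref{eq:w1}. In all cases,
\[
T(I)\le\sum_{i\in I}g_ie^{-2\sigma_i}\sum_{j\in I}g_je^{2\sigma_j}.
\]
Bounding one of the two factors by \eqref{eq:ward}, taken at $i_2$ or at $i_1$,
gives \eqref{eq:w2}.
\end{proof}

\subsection{Barriers, and the proof of part (a)}

\begin{Le}\label{le:grow}
If $h\ge0$ is admissible, then $\log\sT(2q_k)\ge cs_k-C$ for all $k\ge1$.
\end{Le}

\begin{proof}
Fix $k\ge0$, and write $q=q_k$, $a=a_{k+1}$ and $\sT=\sT(2q)$. We show that
there is a constant $a_*$ such that
\begin{equation}\label{eq:step}
\sT(2q_{k+1})\ge e^{ca}\,\sT(2q_k)\qquad\text{if }a\ge a_* .
\end{equation}

\emph{Step 1: a Hardy inequality.} Let $\psi$ be a positive solution of
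$J\psi=0$, and let $\phi=\psi f$ have finite support. Then
\[
\langle\phi,J\phi\rangle=\sum_je_j,\qquad
e_j=t_j\psi_j\psi_{j+1}|f_{j+1}-f_j|^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:D},
\[
\Re(\bar\phi_n\phi_{n+q})\ge-\tfrac14\psi_n\psi_{n+q}|f_{n+q}-f_n|^2
\ge-\tfrac14D_{n,n+q}\sum_{j=n}^{n+q-1}e_j .
\]
Sum over $n$. The coefficient of $e_j$ is $-\frac14$ times the trace of the
matrix $(D_{n,n'+q})_{j-q<n,n'\le j}$. This matrix has rank at most two, and its
Hilbert--Schmidt norm is at most $\sT$. Its trace is therefore at most
$\sqrt2\,\sT$. We obtain
\[
\Re U^q+\sT J\ge0 .
\]
Conjugating by $B^{-1}$ gives $\Re U^q+3\delta+\sT h\ge0$. By duality, the same
inequality holds with $V$ in place of $U$. Conjugating back by $B$ and using
$6\delta\le1/4$, we get
\begin{equation}\label{eq:hardy}
\sT J\ge-\cos\big(2\pi q(\theta+n\alpha)\big)-\tfrac14,
\end{equation}
where the right hand side is a multiplication operator in $n$.

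\emph{Step 2: choice of a barrier.} Let $\beta=|q\alpha-p_k|$, where $p_k/q_k$
is the $k$-th convergent. Then $1/(2q_{k+1})<\beta<1/q_{k+1}$. Put
\[
M=\lfloor1/(20q\beta)\rfloor\ge a/20-1,\qquad\cB=\{0,\dots,2qM-1\}.
\]
The interval $\cB$ has at most $2q_{k+1}$ sites. Divide it into $M$ consecutive
windows $I_0,\dots,I_{M-1}$ of $2q$ sites each. Let $\theta_*$ maximize
$T_{2q}$, and let
\[
\Theta=\big\{\theta:\ |\theta-\theta_*|\le1/(2q),\
\|q\theta-\tfrac12\|\le1/20\big\}.
\]
This set has measure $1/(10q)$. For $n\in\cB$ we have $n\beta\le1/10$. So, for
$\theta\in\Theta$, the cosine in \eqref{eq:hardy} is at most $-1/2$ on $\cB$,
and
\[
J_\cB\ge\mu:=1/(4\sT).
\]
Next, $T(I_j)=T_{2q}(\theta\pm2j\beta)$, with a sign that depends only on $k$,
and $2j\beta\le1/(10q)$. By Lemma~\ref{le:cartan}(2) with $\ell=1/q$, for each
$j$ we have $T(I_j)\ge c\sT^2$ for at least nine tenths of the
$\theta\in\Theta$. Call such a window \emph{good}. By averaging, we can fix
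$\theta\in\Theta$ for which at least $9M/10$ windows are good.

\emph{Step 3: growth across the barrier.} Apply Lemma~\ref{le:win} to $\cB$. By
\eqref{eq:w1}, the sequence $\sigma$ increases by at least $c$ across each good
window. Let $I=[i_1,i_2]$ and $I'=[i_1',i_2']$ be the first and the last good
window. For large $a$, we have $\sigma_{i_1'}-\sigma_{i_2}\ge cM\ge1$. Since
$4\sinh^2s\ge\frac12e^{2s}$ for $s\ge1$, \eqref{eq:w2} yields
\[
T(\cB)\ge\tfrac12\sum_{i\in I,\,j\in I'}g_ig_je^{2(\sigma_j-\sigma_i)}
\ge\tfrac12e^{2cM}\mu^2T(I)T(I')\ge c\,e^{2cM}\sT^2 .
\]
This proves \eqref{eq:step}.

Iterating \eqref{eq:step}, and using the monotonicity of $\sT$ for the small
partial quotients, we find $\log\sT(2q_k)\ge c(s_k-a_*k)-C$. We also have
$\log\sT(2q_k)\ge\log q_k-C\ge ck-C$. A convex combination of these two bounds
gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(a)]
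We have $J\ge\eta/2$. By Lemma~\ref{le:grow}, $\sT(2q_k)\ge1/\eta$. By
Lemma~\ref{le:cartan}(1), $T_{2q_k}\ge1/(2\eta^2)$ on an interval of length
$c/q_k\ge3/q_l$. Any $q_l$ consecutive points of an orbit of the rotation by
$\alpha$ meet this interval. So, for every $\theta$, any $3q_l$ consecutive
sites contain a window $I$ with $T(I)\ge1/(2\eta^2)$. Lemma~\ref{le:win} with
$\cB=\Z$ now gives
\[
J^{-1}(0,n)\le C\eta^{-1}e^{-c|n|/q_l}\quad\text{for all }\theta .
\]
Up to a phase, $(J^{-1})_m$ is a Fourier coefficient of the function
$\theta\mapsto J^{-1}(0,m_1)$. Since $h^{-1}=BJ^{-1}B^*$ and $\|B\|_*\le2$, we
obtain
\[
|(h^{-1})_m|\le C\eta^{-1}e^{-c|m_1|/q_l}.
\]
By duality, the same bound holds with $m_2$ in place of $m_1$.
\end{proof}

\subsection{The converse estimate, and the proof of part (b)}
From now on, $\min\sigma(h)=0$. For $N\ge1$, define the non-decreasing function
\[
\Lambda(N)=\max_{1\le n\le N}\ \max_{\theta\in\R}\ \log D_n(\theta).
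\]

\begin{Le}\label{le:zero}
One has $\Lambda(N)=o(N)$.
\end{Le}

\begin{proof}
Solutions of $J\phi=0$ are the orbits of the analytic $SL(2)$ cocycle
\[
\mathsf A(\theta)=\frac1{t(\theta)}
\begin{pmatrix}v(\theta)&-1\\t(\theta)^2&0\end{pmatrix},
\]
acting on $(\phi_n,t_{n-1}\phi_{n-1})$. Let $\mathcal L$ denote the Lyapunov
exponent. We use four known facts on analytic $SL(2,\mathbb C)$ cocycles over an
irrational rotation.
\begin{itemize}
\item The products $\mathsf A_n$ satisfy
$\frac1n\log\max_\theta\|\mathsf A_n(\theta)\|\to\mathcal L(\mathsf A)$
\cite{Fu}.
\item $\mathcal L$ is continuous in the analytic topology \cite{BJ,JKS}.
\item A cocycle with no non-zero bounded orbit is uniformly hyperbolic
\cite{SS}.
\item If $\mathcal L(\mathsf A)>0$, then $\mathsf A$ is uniformly hyperbolic if
and only if $y\mapsto\mathcal L(\mathsf A(\cdot+iy))$ is affine near $0$
\cite[Theorem 6]{Av}.
\end{itemize}
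By the first fact, it suffices to show that $\mathcal L(\mathsf A)=0$. Suppose
not. For small $\eta>0$, the element $h+\eta$ is admissible, since
$0\le h_0\le4+\delta$. Let $J_\eta$ and $\mathsf A_\eta$ be its Jacobi matrix
and its cocycle. By continuity, $\mathcal L(\mathsf A_\eta)\ge2y_0$ for some
$y_0\in(0,1)$ independent of $\eta$.

In Lemma~\ref{le:win} for $J_\eta$ and $\cB=\Z$, the difference
$\sigma_1-\sigma_0$ is a continuous function of $\theta$ with mean
$\mathcal L(\mathsf A_\eta)$. By unique ergodicity,
$J_\eta^{-1}(0,n)\le C_\eta e^{-y_0|n|}$ uniformly in $\theta$. As in the proof
of part (a), duality gives
\[
|((h+\eta)^{-1})_m|\le C_\eta e^{-y_0|m|/2},
\]
and the same bound follows for $J_\eta^{-1}$. Hence there is $y_1>0$,
independent of $\eta$, such that $J_\eta$ has an inverse with exponentially
decaying kernel at all complex phases with $|\Im\theta|<y_1$. At these phases,
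$J_\eta\phi=0$ has no non-zero bounded solution. So $\mathsf A_\eta(\cdot+iy)$
is uniformly hyperbolic for $|y|<y_1$, and its Lyapunov exponent is affine in
$y$ on this interval.

Letting $\eta\to0$, we see that $y\mapsto\mathcal L(\mathsf A(\cdot+iy))$ is
affine near $0$. So $\mathsf A$ is uniformly hyperbolic, and $J$ is invertible.
This contradicts $0\in\sigma(h)$.
\end{proof}

\begin{Le}\label{le:conv}
One has $\Lambda(q_k)\le Cs_k$ for all $k\ge1$.
\end{Le}

\begin{proof}
\emph{Step 1: approximate convexity.} For $N\ge2M$, put
$\rho(N,M)=C_1(1+N\|M\alpha\|)$, with $C_1$ large. We claim that, if
$\Lambda(N)-\Lambda(M)\ge\rho(N,M)$, then
\begin{equation}\label{eq:conv}
\Lambda(N+M)-\Lambda(N)\ge\Lambda(N)-\Lambda(N-M)-\rho(N,M).
\end{equation}
Indeed, the maximum defining $\Lambda(N)$ is then attained at some
$n\in(M,N]$. By Lemma~\ref{le:cartan}(2) with $\ell=\|M\alpha\|$, there is
$\theta$ such that
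\[
D_n(\theta)D_n(\theta+M\alpha)\ge2e^{2\Lambda(N)-\rho(N,M)}.
\]
By \eqref{eq:pl} for the sites $0<M<n<n+M$, the left hand side is at most
$e^{2\Lambda(M)}+e^{\Lambda(N+M)+\Lambda(N-M)}$. The first of these two terms is
at most $e^{2\Lambda(N)-\rho(N,M)}$, and \eqref{eq:conv} follows.

\emph{Step 2: comparison of slopes.} Let
$d_j=\Lambda((j+1)M)-\Lambda(jM)\ge0$. We have
\[
d_j\ge d_1-j\rho(jM,M)\qquad(j\ge2).
\]
This is trivial if $d_1<\rho(jM,M)$. Otherwise \eqref{eq:conv} applies at
$N=2M,\dots,jM$, because $\Lambda(N)-\Lambda(M)\ge d_1$. Define
\[
r(M)=\frac{\Lambda(2M)-\Lambda(M)}M,\qquad e(M)=\frac1M+\|M\alpha\| .
\]
For $M'\ge4M$, the interval $[M',2M']$ contains at least $M'/M-2$ of the blocks
$[jM,(j+1)M]$. The interval $[2M,4M]$ consists of exactly two. Therefore
\begin{align}
r(M)&\le r(2M)+Ce(M),\label{eq:r1}\\
r(M)&\le(1-2M/M')^{-1}r(M')+C(M'/M)^2e(M)\qquad(M'\ge4M).\label{eq:r2}
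\end{align}

\emph{Step 3: iteration.} Say that $M$ has \emph{level} $l$ if it is a multiple
of $q_l$ and $M\le2q_{l+1}$. For such $M$, one has
$\|M\alpha\|\le M/(q_lq_{l+1})$. Start from $M_0$ of level $l_0=k$. Given $M_i$
of level $l_i$, we define $M_{i+1}$ as follows.

First double $M_i$, possibly zero times, until it reaches a number
$\tilde M\in[q_{l_i+1},2q_{l_i+1}]$. The errors in \eqref{eq:r1} form two
geometric series, so $r(M_i)\le r(\tilde M)+C/q_{l_i}$. Also
$e(\tilde M)\le3/q_{l_i}$. Next put $K_i=4(i+1)^2$. Let $l_{i+1}$ be the largest
index with $q_{l_{i+1}}\le K_i\tilde M$, and let $M_{i+1}$ be the smallest
multiple of $q_{l_{i+1}}$ which is at least $K_i\tilde M$. Then $l_{i+1}>l_i$,
the number $M_{i+1}$ has level $l_{i+1}$, and
$K_i\le M_{i+1}/\tilde M\le2K_i$. By \eqref{eq:r2},
\[
r(M_i)\le(1-2/K_i)^{-1}r(M_{i+1})+CK_i^2/q_{l_i}.
\]
The product $\prod(1-2/K_i)^{-1}$ converges, $q_{l_i}\ge2^{(i-1)/2}q_k$, and
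$r(M_i)\to0$ by Lemma~\ref{le:zero}. We conclude that $r(M)\le C/q_k$ for every
$M$ of level $k$.

Summing over the numbers $M=2^jq_k<q_{k+1}$, we get
\[
\Lambda(q_{k+1})-\Lambda(q_k)\le\sum Mr(M)\le Cq_{k+1}/q_k\le Ca_{k+1}.
\]
Since $\Lambda(1)\le C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(b)]
Since $B^*B\ge1/2$, we have $(h+\eta)^{-1}\le B(J+\eta/2)^{-1}B^*$. So it is
enough to bound $\eta\,\tau((J+\eta)^{-1})$. This is the limit, as
$|\cB|\to\infty$, of $|\cB|^{-1}\tr\eta(J_\cB+\eta)^{-1}$.

Delete every $N$-th site of $\cB$. By interlacing, each deletion lowers the
trace by at most $1$. On a remaining block $I=\{i_1+1,\dots,i_2-1\}$, with
$i_2-i_1\le N$, the bound \eqref{eq:D} gives
\[
\tr J_I^{-1}=\sum_{i\in I}\frac{D_{i_1i}D_{ii_2}}{D_{i_1i_2}}
\le C|I|e^{2\Lambda(N)}.
\]
Hence
\[
\eta\,\tau\big((J+\eta)^{-1}\big)\le\frac1N+C\eta\,e^{2\Lambda(N)}.
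\]
Take $N=q_k$. By Lemma~\ref{le:conv} and $q_k\le e^{s_k}$, the right hand side
is at most $C/q_k$ when $s_k\le c|\log\eta|$. This completes the proof of
Theorem~\ref{thm:det}.
\end{proof}

\end{document}
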